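\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\Lto}{\xrightarrow{\mathcal L}}
\newcommand{\xb}{\bar x}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Transfer Theorems and Limit Laws for Additive Functionals
of Beta-Splitting Trees}

\vspace{4ex}
{\sl ABSTRACT}
\end{center}

Aldous and Janson have asked for the distribution of sums of powers of
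clade sizes, and of the balance indices used in phylogenetics, in the
critical beta-splitting tree. We find the limit laws of all the power sums
and of the Sackin, Colless, cophenetic and quartet indices, with
convergence of all moments. The results hold for every parameter
$-2<\beta\le-1$, the critical value being $\beta=-1$. As in the work of
Fill and Kapur on $m$-ary search trees, all moments solve one linear
recurrence, to which we apply a transfer theorem. The splitting measure is
now infinite, so the theorem has to transfer a modulus of continuity as
well as an order of growth. For the sum of $p$th powers, $p\ne0$, we
obtain (i)~a normal limit and linear variance if $p<\beta+3/2$; (ii)~a
normal limit and logarithmically larger variance if $p=\beta+3/2$; and
(iii)~a non-normal limit if $p>\beta+3/2$. In the critical tree with $n$
leaves, the Sackin and Colless indices have the same non-normal limit, and
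both variances are asymptotic to
$[2\zeta(3)-\zeta(2)]\,\zeta(2)^{-2}\,n^2\ln^2n$.

\bigskip
\begin{small}
\noindent{\em AMS subject classifications.} Primary 60C05; secondary
60F05, 05C05, 92D15.

\medskip
\noindent{\em Key words and phrases.} Beta-splitting tree, transfer
theorems, additive functionals, method of moments, Sackin index, Colless
index, indicial function.

\medskip
\end{small}

\section{Background and notation}

Aldous~\cite{A96} introduced the beta-splitting trees as a one-parameter
family of models for evolutionary trees. Published phylogenies tend to be
more unbalanced than the Yule model ($\beta=0$) and less so than the
uniform model ($\beta=-3/2$). They are fitted well by the \emph{critical}
value $\beta=-1$; see~\cite{A01,BF}. Balance is measured in practice by
numerical indices~\cite{book}, whose distributions under the model are
therefore of interest.

All our trees are rooted, ordered and binary, and $|T|$ is the number of
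leaves of~$T$. A \emph{clade} is the set of leaves below a node.
Throughout, fix
\[
-2<\beta\le-1,\qquad \gamma:=-1-\beta\in[0,1),\qquad
\nu(dx):=\tfrac12[x(1-x)]^\beta\,dx\quad\text{on }(0,1).
\]
For $1\le i<n$ put
\[
\nu_n(i):=\binom ni\int x^i(1-x)^{n-i}\,\nu(dx),\qquad
\lambda_n:=\sum_{i=1}^{n-1}\nu_n(i).
\]
The \emph{beta-splitting tree} $T_n$ is a single leaf if $n=1$. If
$n\ge2$, its left subtree has $I_n$ leaves, where
$\PP(I_n=i)=\nu_n(i)/\lambda_n$. Given $I_n=i$, the two subtrees are
independent copies of $T_i$ and $T_{n-i}$. In the critical case
$\nu_n(i)=n/[2i(n-i)]$, and $\lambda_n$ is the harmonic number $H_{n-1}$.

\begin{definition}
Let $t(n,i)$, $1\le i<n$, be real numbers. The \emph{additive functional}
with \emph{toll}~$t$ vanishes on a single leaf and satisfies
\[
F(T)=F(T')+F(T'')+t(|T|,|T'|)
\]
when $T$ has left and right subtrees $T'$ and $T''$. We write
$X_n:=F(T_n)$.
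\end{definition}

\begin{example}
The toll $n^p$ gives the \emph{power sum} $S_n(p)$, the sum of the $p$th
powers of the clade sizes at internal nodes. Here $S_n(0)=n-1$, and
$S_n(1)$ is the \emph{Sackin index}, the sum of the depths of the leaves.
\end{example}

\begin{example}
The toll $|n-2i|$ gives the \emph{Colless index}~$C_n$, and the toll
$\binom i2\binom{n-i}2$ gives the \emph{rooted quartet index}~$Q_n$. The
\emph{total cophenetic index} $\Phi_n$ is the sum, over pairs of leaves,
of the depth of their last common ancestor. Let $W_n$ be the sum of the
distances between pairs of leaves. Then
\begin{equation}\label{phiW}
\Phi_n=\tfrac12[S_n(2)-S_n(1)]-\tbinom n2,\qquad
W_n=nS_n(1)-S_n(2)+n(n-1).
\end{equation}
\end{example}

\begin{example}
The toll $\ln(n-1)$ gives the \emph{shape statistic} of Blum and
Fran\c cois~\cite{BF}. Indicator tolls count the clades of a given size,
or the unequal splits.
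\end{example}

Among the open problems in the survey of Aldous and Janson~\cite{AJ2} on
the critical tree are a detailed analysis of the power sums, in particular
of $S_n(2)$, and the distribution of balance indices. Our aim is to solve
the first problem, and the second for all the indices just listed.

\subsection*{Related work}

The plan of the proof is that of Fill and Kapur~\cite{FK}, who combined
transfer theorems with the method of moments for $m$-ary search trees; see
also Chern and Hwang~\cite{CH} and, for $\beta=0$, Hwang and
Neininger~\cite{HN}. In those settings a typical split produces pieces of
comparable size. In ours, $\min(I_n,n-I_n)/n\to0$ in probability.

For the critical tree, Aldous and Pittel~\cite{AP} analyzed the depth of
a random leaf, which yields the mean of the Sackin index. Mean values of
power sums are discussed in~\cite{AJ2}. Brandenberger, Chin and
Mossel~\cite{BCM} proved central limit theorems for counts of fixed clades
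and for the total length. They used rates of convergence for the
associated descent chain, a subject continued by Svihla~\cite{Sv}. The
height is treated by Ma~\cite{Ma}. We know of no earlier limit law for the
critical tree with a toll $n^p$, $p\ge1/2$, or for its Colless index.

The uniform case $\beta=-3/2$ is well understood
\cite{BFJ,FJ,FKcat,J16}. For general $\beta<-1$ the tree has a continuum
scaling limit~\cite{HMPW}. When also $p+\gamma>1$, our limit variable
corresponds to the area of a fragmentation, studied by Bertoin~\cite{Be},
and we regard this part of the phase diagram as known in substance. The
first two moments of $Q_n$ are in~\cite{CMRV}.

For $\beta=-1$, our exact solution of the recurrence
(Theorem~\ref{T:ett}) is essentially the expansion over roots found by
Aldous and Janson~\cite{AJ4}. Chorbadzhiyska, Minchev and
Savov~\cite{CMS} study beta-splitting trees by meromorphic potential
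theory. We claim no novelty for the exact solution. The new ingredients
are the estimate~\eqref{modulus} and its use in the moment recurrence.

\section{Overview: main results}

The role of an indicial polynomial is played by the \emph{indicial
function}
\begin{equation}\label{kappa}
\kappa(v):=\int[1-x^v-(1-x)^v]\,\nu(dx)
=\int_0^1(1-x^{v-1})\,x^{\beta+1}(1-x)^\beta\,dx,\qquad v>\gamma,
\end{equation}
continued meromorphically. Note that $\lambda_n=\kappa(n)$. We show in
Appendix~\ref{S:app} that the zeros $1=v_0>v_1>\cdots$ of~$\kappa$ are real
and simple, that $v_1<1/2$, and that
\begin{equation}\label{pf}
\frac1{\kappa(v)}=\sum_{k\ge0}\frac{r_k}{v-v_k},\qquad
r_k:=\frac1{\kappa'(v_k)}>0.
\end{equation}
At the pole $v=\gamma$ we read $1/\kappa(v)$ as~$0$. Put $\eta:=\kappa'(1)$
and
\[
w(x):=\sum_{k\ge1}r_kx^{-v_k},\qquad
\theta(v):=\int_0^1w(x)x^{v-1}\,dx=\sum_{k\ge1}\frac{r_k}{v-v_k}
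\quad(v>v_1).
\]
Thus $\theta(v)=1/\kappa(v)-1/[\eta(v-1)]$ for $v\ne1$. Define also
\[
G_v(x):=\frac{x^v+(1-x)^v-1}{\kappa(v)}\quad(v\ne1),\qquad
G_1(x):=\frac{x\ln x+(1-x)\ln(1-x)}\eta.
\]
Finally, fix any $\delta\in(\gamma/2,1/2)$, write $\xb:=\min(x,1-x)$, and
set
\[
\omega(x):=\xb^{\,\delta}+\frac1{\kappa(1/\xb)}.
\]
This function is bounded and square-integrable with respect to~$\nu$
(Lemma~\ref{L:riemann}). It is \emph{not} integrable. The letter~$C$
denotes constants that do not depend on $n$, $i$ or~$x$.

\subsection{One recurrence for all moments}

The \emph{basic recurrence}, with \emph{input} $(c_n)$ and \emph{output}
$(a_n)$, is
\begin{equation}\label{basic}
\lambda_na_n=c_n+\sum_{i=1}^{n-1}\nu_n(i)(a_i+a_{n-i}),\qquad n\ge2,
\end{equation}
with $a_1$ given. The means $\mu_n:=\E X_n$ satisfy it with
$c_n=\lambda_n\E t(n,I_n)$. The centered variables $Z_n:=X_n-\mu_n$
satisfy
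\begin{equation}\label{Z}
Z_n\overset{\mathcal L}=Z_{I_n}+Z'_{n-I_n}+R_n(I_n),\qquad
R_n(i):=t(n,i)+\mu_i+\mu_{n-i}-\mu_n,
\end{equation}
where $(Z_i)$, $(Z'_i)$ and $I_n$ are independent. Moreover
\begin{equation}\label{meanzero}
\sum_i\nu_n(i)R_n(i)=0.
\end{equation}

To obtain joint limits we consider $d$ functionals at once. Then $Z_n$
and $R_n(i)$ are vectors, and powers and multinomial coefficients are read
with multi-indices; $e_r$ is the $r$th unit multi-index. Let
$M_n(k):=\E Z_n^k$, so that $M_n(0)=1$ and $M_n(e_r)=0$.

\begin{proposition}\label{P:rec}
For $|k|\ge2$ the sequence $M_n(k)$ satisfies~\eqref{basic}, with
$M_1(k)=0$ and input $c_n(k):=\sum_i\nu_n(i)\Delta_n(i;k)$, where
\begin{align}
\Delta_n(i;k):={}&\sideset{}{^*}\sum\binom k{j,j',j''}
M_i(j)M_{n-i}(j')R_n(i)^{j''}\notag\\
&+\sum_{r=1}^dk_rR_n^{(r)}(i)
\bigl[M_i(k-e_r)+M_{n-i}(k-e_r)-M_n(k-e_r)\bigr].\label{Delta}
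\end{align}
The starred sum is over $j+j'+j''=k$ such that either $|j''|\ge2$ or both
$j$ and $j'$ are nonzero.
\end{proposition}

\begin{proof}
Expand the $k$th power of~\eqref{Z}, given $I_n=i$. The terms missing from
the starred sum are $M_i(k)$, $M_{n-i}(k)$ and
$k_rR_n^{(r)}(i)[M_i(k-e_r)+M_{n-i}(k-e_r)]$. The extra terms containing
$M_n(k-e_r)$ contribute nothing to $c_n(k)$, by~\eqref{meanzero}.
\end{proof}

\subsection{Transfer theorems}

For a solution of~\eqref{basic} define
\[
A_n:=a_1+\frac1\eta\sum_{j=2}^n\frac{c_j}{j(j-1)},\qquad
D_n(i):=a_i+a_{n-i}-a_n.
\]
We call $D_n(i)$ the \emph{defect}. Let $B_{N,x}$ be a binomial$(N,x)$
random variable.

\begin{theorem}[Exact Transfer Theorem (ETT)]\label{T:ett}
Let $f(0):=0$ and $f(j):=c_{j+1}/(j+1)$ for $j\ge1$. Then
\begin{equation}\label{ett}
a_n=nA_n+n\int_0^1w(x)\,\E f(B_{n-1,x})\,dx,\qquad n\ge1.
\end{equation}
\end{theorem}

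\begin{theorem}[Asymptotic Transfer Theorem (ATT)]\label{T:att}
Let $(\ell_n)$ be positive and regularly varying with index $v\ge1/2$.

{\rm(a)} If $c_n=O(\ell_n)$, then $a_n=nA_n+O(\ell_n)$ and
\begin{equation}\label{modulus}
|D_n(i)|\le C\ell_n\,\omega(i/n),\qquad1\le i<n.
\end{equation}

{\rm(b)} If $c_n/\ell_n\to c$, then $a_n=nA_n+[c\,\theta(v)+o(1)]\ell_n$,
and $D_n(i)/\ell_n\to c\,G_v(x)$ whenever $i/n\to x\in(0,1)$. In
particular,
\[
a_n=\begin{cases}
nA_\infty+[c/\kappa(v)+o(1)]\,\ell_n&\text{if }v<1,\\[2pt]
[c/\kappa(v)+o(1)]\,\ell_n&\text{if }v>1.
\end{cases}
\]
\end{theorem}

No smoothness of the input is assumed in~\eqref{modulus}. The estimate
therefore applies to the mean and to the higher moments alike. It supplies
two factors of~$\omega$ in the second line of~\eqref{Delta}, which is what
the infinite measure~$\nu$ requires.

\subsection{Limiting distributions}

\begin{definition}\label{D:reg}
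Let $(\ell_n)$ be positive and regularly varying with index $v\ge1/2$. A
toll is \emph{controlled by~$\ell$} if
\[
|\lambda_n\E t(n,I_n)|\le C\ell_n\qquad\text{and}\qquad
|t(n,i)|\le C\ell_n\,\omega(i/n).
\]
It is \emph{regular with parameters $(\ell,v,c,g)$} if, in addition,
$\lambda_n\E t(n,I_n)/\ell_n\to c$ and $t(n,i)/\ell_n\to g(x)$ whenever
$i/n\to x\in(0,1)$. In that case we put $G:=g+c\,G_v$.
\end{definition}

Since $\omega(i/n)\ge1/\kappa(n)=1/\lambda_n$, any toll with
$|t(n,i)|\le C\ell_n/\lambda_n$ is controlled by~$\ell$.

Our general results are Theorem~\ref{T:small}, for index $1/2$, and
Theorem~\ref{T:large}, for larger index. In the latter the limit is the
law with mean zero and finite moments that satisfies, for all $k\ge2$,
\begin{equation}\label{fix}
\int\Bigl[\E\bigl(x^vY+(1-x)^vY'+G(x)\bigr)^k-\E Y^k
-kG(x)\,\E Y^{k-1}\Bigr]\nu(dx)=0.
\end{equation}
Here $Y'$ is an independent copy of~$Y$. We write $Y_v$ for this variable
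when $G=G_v$. The following consequences are deduced in
Section~\ref{S:appl}. A tilde denotes centering at the mean.

\begin{theorem}[Limit theorem for power sums]\label{T:main}
Let $-2<\beta\le-1$, let $p\ne0$ be real, and put $v:=p+\gamma$. In each
case below all moments converge.
\begin{enumerate}
\item If $v<1/2$, then $\Var S_n(p)\sim\sigma^2n$ with $\sigma^2>0$, and
the standardized $S_n(p)$ is asymptotically normal.
\item If $v=1/2$, then the standardized $S_n(p)$ is asymptotically normal,
and
\[
\Var S_n(p)\sim\frac{\int G_{1/2}^2\,d\nu}\eta\;n
\sum_{j=2}^n\lambda_j^2j^{2p-2}.
\]
\item If $v>1/2$, then $\widetilde S_n(p)/(\lambda_nn^p)\Lto Y_v$, jointly
for any finite set of such~$p$. The limit is not normal, and its variance
is $\int G_v^2\,d\nu/\kappa(2v)>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[The critical tree]\label{C:crit}
Let $\beta=-1$, so that $\kappa(v)=\psi(v)-\psi(1)$, where $\psi$ is the
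digamma function. Then
\[
\Var S_n(p)\sim\begin{cases}
\dfrac{\pi-4\ln2}{2\pi^2\ln^22}\;n\ln^3n&\text{if }p=\frac12,\\[10pt]
\dfrac{2\zeta(3)-\zeta(2)}{\zeta(2)^2}\;n^2\ln^2n&\text{if }p=1,\\[10pt]
\dfrac{B(p,p)+2\kappa(p)-\kappa(2p)}{\kappa(p)^2\kappa(2p)}\;n^{2p}\ln^2n
&\text{for all other }p>\frac12,
\end{cases}
\]
with $B$ the beta function. In particular
$S_n(2)/(n^2\ln n)\Lto1+Y_2$, where $\E Y_2^2=2/11$ and
$\E Y_2^3=128/1507$.
\end{corollary}

\begin{corollary}[Balance indices]\label{C:bal}
Let $-2<\beta\le-1$. In each statement all moments converge.

{\rm(a)} We have
\[
\frac1{\lambda_n}\Bigl(\frac{\widetilde S_n(1)}n,\frac{\widetilde C_n}n,
\frac{\widetilde\Phi_n}{n^2},\frac{\widetilde W_n}{n^2}\Bigr)\Lto
\bigl(Y_{1+\gamma},\,Y_{1+\gamma},\,\tfrac12Y_{2+\gamma},\,
Y_{1+\gamma}-Y_{2+\gamma}\bigr).
\]

{\rm(b)} Both $[\widetilde S_n(1)-\widetilde C_n]/n$ and
$\widetilde Q_n/n^4$ have nondegenerate, non-normal limit laws.

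{\rm(c)} Suppose that the toll is finitely supported, or that
$\beta>-3/2$ and $|t(n,i)|\le C\ln n$, as for the shape statistic. Then,
unless $X_n$ is deterministic for every~$n$, it is asymptotically normal
with variance of order~$n$.
\end{corollary}

\begin{remark}
As a check, take $\beta=-3/2$. Then
$\kappa(v)=2\sqrt\pi\,\Gamma(v-\frac12)/\Gamma(v-1)$, and
Theorem~\ref{T:main} with~\eqref{J} gives
$\Var S_n(1)\sim(\frac{10}3-\pi)n^3$. This is the known value for uniform
trees~\cite{BFJ}.
\end{remark}

\begin{remark}
We do not treat tolls that depend on more than the two sizes at a split.
Also, when $G$ vanishes identically, Theorem~\ref{T:large} says only that
the fluctuations are $o(\ell_n)$.
\end{remark}

\section{Proof of the ETT}

Put $u(N):=a_{N+1}/(N+1)$. For $n=N+1$ and $1\le i<n$,
\[
\frac{2i}n\,\nu_n(i)=\int_0^1\PP(B_{N,x}=i-1)\,x^{\beta+1}(1-x)^\beta\,dx.
\]
By the symmetry of $\nu_n$, these numbers sum to~$\lambda_n$.
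Dividing~\eqref{basic} by~$n$ therefore turns it into
\begin{equation}\label{gen}
\int_0^1\bigl[u(N)-\E u(B_{N,x})\bigr]x^{\beta+1}(1-x)^\beta\,dx=f(N),
\qquad N\ge1,
\end{equation}
while~\eqref{ett} becomes
\begin{equation}\label{ettu}
u(N)=u(0)+\frac1\eta\sum_{j=1}^N\frac{f(j)}j
+\int_0^1w(x)\,\E f(B_{N,x})\,dx.
\end{equation}
The value $u(N)-u(0)$ is a linear function of $f(1),\dots,f(N)$. It is
thus enough to check~\eqref{ettu} for $u(0)=0$ and $f(j)=\binom jm$,
$m\ge1$.

Since $\E f(B_{N,x})=x^mf(N)$, equations \eqref{gen} and~\eqref{kappa} give
$u=f/\kappa(m+1)$. Since $\sum_{j=1}^Nf(j)/j=f(N)/m$, the right side
of~\eqref{ettu} equals
\[
\Bigl[\frac1{\eta m}+\theta(m+1)\Bigr]f(N)=\frac{f(N)}{\kappa(m+1)}.
\]
The two agree.\qed

\section{Proof of the ATT}

We use these standard facts about regular variation
\cite[Section~1.5]{BGT}: the uniform convergence theorem, Karamata's
theorem on sums, and the bound $\max_{j\le n}b_j=O(b_n)$ for a positive
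regularly varying sequence of positive index.

Choose $s$ with $\max(\delta,v_1)<1+s<1/2$, so that $-1<s<-1/2$. Put
$\rho_k:=1-v_k$. Then $\rho_k+s\ge\rho_1+s>0$ for $k\ge1$. The sequence
$\epsilon_n:=\ell_nn^{-1-s}$ has positive index, so $c_n=O(\ell_n)$ implies
\begin{equation}\label{fbound}
|f(j)|\le C\epsilon_n(j+1)^s,\qquad0\le j<n.
\end{equation}
Also $\E(B_{N,x}+1)^{-1}\le[(N+1)x]^{-1}$, and Jensen's inequality gives
\begin{equation}\label{jensen}
\E(B_{N,x}+1)^s\le[(N+1)x]^s.
\end{equation}

\begin{proof}[Proof of part {\rm(a)}]
For $\rho>0$ and $0\le j\le N$ let
\[
K_\rho(N,j):=\int_0^1x^{\rho-1}\PP(B_{N,x}=j)\,dx
=\frac{N!\,\Gamma(j+\rho)}{j!\,\Gamma(N+\rho+1)},
\]
and write $K_\rho f(N):=\sum_jK_\rho(N,j)f(j)$. The ETT says that
\begin{equation}\label{usum}
u(N)=A_{N+1}+\sum_{k\ge1}r_kK_{\rho_k}f(N).
\end{equation}
By \eqref{fbound} and~\eqref{jensen}, for $\rho\ge\rho_1$ and $N<n$,
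\begin{equation}\label{Kbound}
|K_\rho f(N)|\le C\epsilon_n\frac{(N+1)^s}{\rho+s}.
\end{equation}
Hence $|u(N)-A_{N+1}|\le C\theta(1+s)\epsilon_n(N+1)^s$. Taking $N=n-1$
proves the first assertion.

For~\eqref{modulus} we may assume $i\le n/2$. We have
\begin{equation}\label{Dsplit}
D_n(i)=-i\,[u(n-1)-u(i-1)]-(n-i)\,[u(n-1)-u(n-i-1)].
\end{equation}
From~\eqref{fbound},
$|A_n-A_i|\le C\epsilon_n\sum_{j\ge i}j^{s-1}\le C\epsilon_ni^s$. Together
with the bound on $u(N)-A_{N+1}$, this shows that the first term
of~\eqref{Dsplit} has modulus at most
\[
C\epsilon_ni^{1+s}=C\ell_n(i/n)^{1+s}\le C\ell_n(i/n)^\delta.
\]

For the second term put $N:=n-1$, $N':=n-i-1$ and $y:=(n-i)/i$. If
$j\le N'$, then $K_\rho(N,j)=\Pi_\rho K_\rho(N',j)$, where
\[
\Pi_\rho:=\prod_{m=N'+1}^N\frac m{m+\rho},\qquad
0\le1-\Pi_\rho\le\min\Bigl(1,\frac\rho y\Bigr)\le\frac{2\rho}{\rho+y}.
\]
Every row of $K_\rho$ sums to $1/\rho$, so
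$\sum_{j>N'}K_\rho(N,j)=(1-\Pi_\rho)/\rho$. We apply \eqref{Kbound} to the
terms $j\le N'$ and \eqref{fbound} to the others. Uniformly in
$\rho\ge\rho_1$, this gives
\[
|K_\rho f(N)-K_\rho f(N')|
\le C\epsilon_n(n-i)^s(1-\Pi_\rho)\Bigl(\frac1{\rho+s}+\frac1\rho\Bigr)
\le\frac{C\epsilon_n(n-i)^s}{\rho+y}.
\]
Further, $|A_n-A_{n-i}|\le C\epsilon_n(n-i)^s/y$, which is the same bound
with $\rho=\rho_0=0$. By \eqref{usum} and~\eqref{pf},
\[
|u(N)-u(N')|\le C\epsilon_n(n-i)^s\sum_{k\ge0}\frac{r_k}{\rho_k+y}
=\frac{C\epsilon_n(n-i)^s}{\kappa(n/i)}.
\]
So the second term of~\eqref{Dsplit} has modulus at most
$C\ell_n/\kappa(n/i)$.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
Fix $x\in(0,1)$ and write $B=B_{n-1,x}$. By the uniform convergence
theorem, $nf(B)/\ell_n\to cx^{v-1}$ in probability. By~\eqref{fbound},
these variables are bounded in modulus by $C[(B+1)/n]^s$. The latter have
bounded moments of order $1/|s|>1$, so $n\E f(B)/\ell_n\to cx^{v-1}$.

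By~\eqref{jensen} the expectations are dominated by $Cx^s$, and
$\int w(x)x^s\,dx<\infty$. Dominated convergence in~\eqref{ett} now yields
$a_n=nA_n+[c\,\theta(v)+o(1)]\ell_n$.

If $i/n\to x$, then
$n(A_n-A_i)/\ell_n\to(c/\eta)\int_x^1z^{v-2}\,dz$. Therefore
$D_n(i)/\ell_n$ tends to
\[
-\frac c\eta\Bigl[x\int_x^1z^{v-2}dz+(1-x)\int_{1-x}^1z^{v-2}dz\Bigr]
+c\,\theta(v)\,[x^v+(1-x)^v-1],
\]
which equals $c\,G_v(x)$ both for $v\ne1$ and for $v=1$.

Finally, Karamata's theorem shows that $nA_n/\ell_n$ (if $v>1$) and
$n(A_n-A_\infty)/\ell_n$ (if $v<1$) tend to $c/[\eta(v-1)]$.
\end{proof}

\section{The induction step}

If a toll is controlled by~$\ell$, then part~(a) of the ATT, applied to
the means, gives
\begin{equation}\label{Rbound}
|R_n(i)|\le C\ell_n\,\omega(i/n).
\end{equation}
If the toll is regular, then part~(b) gives
\begin{equation}\label{Rlim}
R_n(i)/\ell_n\to G(x)\qquad\text{whenever }i/n\to x\in(0,1).
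\end{equation}
In particular $|G|\le C\omega$.

Now take $d$ regular tolls, and collect their parameters into vectors
$\ell_n$, $v$ and~$G$. Given numbers $m_j$ with $m_0=1$ and $m_{e_r}=0$,
define
\begin{align}
\Delta(x;k):={}&\sideset{}{^*}\sum\binom k{j,j',j''}m_jm_{j'}\,
x^{j\cdot v}(1-x)^{j'\cdot v}\,G(x)^{j''}\notag\\
&+\sum_{r=1}^dk_rG^{(r)}(x)\,m_{k-e_r}
\bigl[x^{(k-e_r)\cdot v}+(1-x)^{(k-e_r)\cdot v}-1\bigr].\label{Deltax}
\end{align}
This involves only those $m_j$ with $|j|<|k|$.

\begin{lemma}\label{L:step}
Let $|k|\ge2$. Suppose that $M_n(j)/\ell_n^j\to m_j$ and
$c_n(j)=O(\ell_n^j)$ whenever $2\le|j|<|k|$. Then
$c_n(k)/\ell_n^k\to\int\Delta(x;k)\,\nu(dx)$. If also $k\cdot v>1$, then
\begin{equation}\label{mk}
\frac{M_n(k)}{\ell_n^k}\to m_k:=\frac1{\kappa(k\cdot v)}
\int\Delta(x;k)\,\nu(dx).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{Rlim} and the hypothesis, $\Delta_n(i;k)/\ell_n^k\to\Delta(x;k)$
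whenever $i/n\to x\in(0,1)$. By Lemma~\ref{L:riemann}, the first assertion
follows once we show that
\begin{equation}\label{dom}
|\Delta_n(i;k)|\le C\ell_n^k\,\omega(i/n)^2.
\end{equation}
Every index is larger than~$\delta$, so
$\ell_i^{(r)}\le C\ell_n^{(r)}(i/n)^\delta$ for $i\le n$. Hence
\begin{equation}\label{Mi}
|M_i(j)|\le C\ell_n^j(i/n)^{|j|\delta},\qquad i\le n,\quad|j|<|k|.
\end{equation}
There are three kinds of terms in~\eqref{Delta}.

A starred term with $|j''|\ge2$ gets two factors~$\omega$
from~\eqref{Rbound}.

Any other starred term has $j,j'\ne0$. It vanishes unless $|j|\ge2$ and
$|j'|\ge2$, because first moments are zero. The smaller subtree then
supplies two factors~$\omega$ through~\eqref{Mi}.

In the second line of~\eqref{Delta}, the bracket vanishes if $|k|=2$.
Otherwise it is the defect of the sequence $M_n(k-e_r)$, whose input is
$O(\ell_n^{k-e_r})$. By~\eqref{modulus} the bracket supplies one
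factor~$\omega$, and $R_n^{(r)}(i)$ supplies the other.

This proves~\eqref{dom}. Since $\ell_n^k$ has index $k\cdot v$,
Proposition~\ref{P:rec} and part~(b) of the ATT give~\eqref{mk}.
\end{proof}

\section{Asymptotic normality for small toll functions}

\begin{theorem}[CLT for small toll functions]\label{T:small}
Let $\ell$ have index $1/2$, and put $\Lambda_n:=\sum_{j\le n}\ell_j^2/j^2$.

{\rm(a)} If the toll is controlled by~$\ell$ and $\Lambda_\infty<\infty$,
then $\Var X_n=\sigma^2n+o(n)$, where
\[
\sigma^2:=\frac1\eta\sum_{n\ge2}\frac1{n(n-1)}\sum_i\nu_n(i)R_n(i)^2<\infty.
\]
We have $\sigma^2>0$ unless every $X_n$ is deterministic.

{\rm(b)} If the toll is regular with parameters $(\ell,\frac12,c,g)$, with
$G\not\equiv0$ and $\Lambda_\infty=\infty$, then
\[
\Var X_n\sim\frac{\int G^2\,d\nu}\eta\;n\Lambda_n.
\]

In case {\rm(a)} with $\sigma^2>0$, and in case {\rm(b)}, the standardized
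$X_n$ converges to the standard normal law, with all moments.
\end{theorem}

\begin{proof}
The sequence $\ell_n^2/n$ is slowly varying. By
\cite[Propositions 1.5.9a and 1.5.9b]{BGT}, $\Lambda_n$ is slowly varying
and $\ell_n^2/n=o(\Lambda_n)$, whether or not $\Lambda_\infty$ is finite.
Thus $\ell_n^*:=(n\Lambda_n)^{1/2}$ has index $1/2$, and
$\ell_n=o(\ell_n^*)$.

The input for the variance is $c_n(2)=\sum_i\nu_n(i)R_n(i)^2$.
By~\eqref{Rbound} and Lemma~\ref{L:riemann} it is $O(\ell_n^2)$. In
case~(b) it is asymptotic to $\ell_n^2\int G^2\,d\nu$. Part~(a) of the ATT
gives
\[
\Var X_n=\frac n\eta\sum_{j=2}^n\frac{c_j(2)}{j(j-1)}+O(\ell_n^2),
\]
and both variance statements follow. If $\sigma^2=0$, then every $R_n(i)$
vanishes, and so does every~$Z_n$.

In the remaining cases $M_n(2)/(\ell_n^*)^2$ tends to some $m_2>0$, and
$c_n(2)=O((\ell_n^*)^2)$. The toll is regular with parameters
$(\ell^*,\frac12,0,0)$, and for these parameters the function $G$ is zero.
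Apply Lemma~\ref{L:step} with $d=1$ and $\ell^*$ in place of~$\ell$, for
$k=3,4,\dots$ in turn. It shows that $M_n(k)/(\ell_n^*)^k\to m_k$.

Let $\xi$ and $\xi'$ be independent N$(0,m_2)$ variables, and suppose that
$m_j=\E\xi^j$ for $j<k$. Since $\sqrt x\,\xi+\sqrt{1-x}\,\xi'$ has the law
of~$\xi$,
\[
\Delta(x;k)=\bigl[1-x^{k/2}-(1-x)^{k/2}\bigr]\E\xi^k.
\]
By \eqref{kappa} and~\eqref{mk}, $m_k=\E\xi^k$. The method of moments
completes the proof.
\end{proof}

\section{Moderate and large toll functions}

\subsection{The limit theorem}

\begin{theorem}\label{T:large}
Let the toll be regular with parameters $(\ell,v,c,g)$, where $v>1/2$.
There is a unique law $\mathcal L(Y)$ with mean zero and finite moments
that satisfies~\eqref{fix}, and
\[
\frac{X_n-\E X_n}{\ell_n}\Lto Y,\qquad
\Var Y=\frac{\int G^2\,d\nu}{\kappa(2v)}.
\]
The convergence holds jointly for any finite collection of such tolls,
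with all mixed moments, which are given by~\eqref{mk}. If $G\not\equiv0$
and $G(x)^2=o(\xb)$ as $\xb\to0$, then $Y$ is not normal.
\end{theorem}

\begin{proof}
Now $k\cdot v>1$ for every $|k|\ge2$. Induction on $|k|$, using
Lemma~\ref{L:step}, gives $M_n(k)/\ell_n^k\to m_k$ for all~$k$. By
Lemma~\ref{L:growth} below, each coordinate of a subsequential limit has
a finite moment generating function near~$0$. The joint limit law is
therefore determined by its moments, and the whole sequence converges.

For $d=1$, let $Y$ have mean zero and moments $m_j$. The integrand
of~\eqref{fix} is then
\[
\Delta(x;k)-[1-x^{kv}-(1-x)^{kv}]\,m_k.
\]
So \eqref{fix} is equivalent to the recursion~\eqref{mk}. This gives the
characterization of~$Y$, and $k=2$ gives the variance.

For the last assertion, suppose that $Y$ is N$(0,\tau^2)$; here $\tau>0$
because $G\not\equiv0$. Put $V(x):=\tau^2[1-x^{2v}-(1-x)^{2v}]$. As
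$2v>1$, the function~$V$ lies between two positive multiples of~$\xb$.
Multiply the integrand of~\eqref{fix} by $z^k/k!$ and sum over $k\ge2$.
The result is
\[
e^{\tau^2z^2/2}\bigl[e^{zG-z^2V/2}-1-zG\bigr].
\]
Hence each Taylor coefficient of the expression in square brackets has
$\nu$-integral zero. For fixed real~$z$, the absolute values of the terms
of its Taylor series sum to at most $C(V+G^2)$, which is integrable. We
may therefore integrate term by term. Adding the identities for $z$
and~$-z$, we obtain
\[
\int\bigl[e^{-z^2V/2}\cosh(zG)-1\bigr]\,d\nu=0.
\]
Outside some compact interval $E\subset(0,1)$ of positive length we have
$G^2\le V$. There the integrand is nonpositive, since
$\cosh a\le e^{a^2/2}$. On~$E$ it tends uniformly to~$-1$ as $z\to\infty$.
This is a contradiction.
\end{proof}

\begin{lemma}\label{L:growth}
For $d=1$ and $v>1/2$ there is a constant $L$ such that
$|m_k|\le L^kk!$ for all~$k$.
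\end{lemma}

\begin{proof}
Let $k\ge3$ and $L\ge1$, and assume the bound for all orders less
than~$k$. For fixed $j''$, the sum of $x^{jv}(1-x)^{j'v}$ over
$j+j'=k-j''$ is at most $\sum_{l\ge0}\xb^{\,lv}\le4$. If we require
$j,j'\ge2$, the sum is at most $4\xb^{\,2v}\le4\xb$.

Use the first bound for $j''\ge2$ and the second for $j''\le1$. The
starred sum in~\eqref{Deltax} then has modulus at most
$C\,k!\,L^k(\xb+G^2)$, with $C$ independent of $k$ and~$L$. This bound is
$\nu$-integrable.

Since $(k-1)v>1$, the integral of the modulus of the remaining term is at
most
\[
k!\,L^{k-1}\|G\|_\infty\,\kappa((k-1)v)\le
k!\,L^{k-1}\|G\|_\infty\,\kappa(kv).
\]
Thus~\eqref{mk} yields
\[
\frac{|m_k|}{k!}\le L^k\Bigl[\frac C{\kappa(kv)}+\frac{\|G\|_\infty}L\Bigr].
\]
Choose $k_0\ge3$ with $\kappa(k_0v)\ge2C$. Then choose
$L\ge\max(1,2\|G\|_\infty)$ so large that the claimed bound holds for
$k<k_0$. Induction finishes the proof.
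\end{proof}

\subsection{Power sums and balance indices}\label{S:appl}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By~\eqref{growth}, $\lambda_nn^p$ is regularly varying with index~$v$.

If $v<1/2$, the toll $n^p$ is controlled by $\ell_n=\sqrt n/\ln(n+1)$, for
which $\Lambda_\infty<\infty$. The variable $S_4(p)$ takes the two
distinct values $4^p+3^p+2^p$ and $4^p+2\cdot2^p$. So
Theorem~\ref{T:small}(a) applies with $\sigma^2>0$.

If $v\ge1/2$, the toll is regular with $\ell_n=\lambda_nn^p$ for $n\ge2$,
$c=1$ and $g=0$. Thus $G=G_v$. This function is not identically zero,
because $p\ne0$ means that $v$ is not the pole~$\gamma$. For $v=1/2$ apply
Theorem~\ref{T:small}(b). For $v>1/2$ apply Theorem~\ref{T:large}, noting
that $G_v(x)^2=o(\xb)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:crit}]
Here $\lambda_n\sim\ln n$ and $\eta=\zeta(2)$. For $p\ne1$,
identity~\eqref{J} gives
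\[
\int G_p^2\,d\nu=\frac{B(p,p)+2\kappa(p)-\kappa(2p)}{\kappa(p)^2}.
\]
For $p=1/2$ use $\kappa(1/2)=-2\ln2$, $B(\frac12,\frac12)=\pi$ and
$\sum_{j\le n}\lambda_j^2/j\sim\frac13\ln^3n$. For $p=1$ we have
$\kappa(2)=1$ and
\[
\zeta(2)^2\int G_1^2\,d\nu=\int_0^1\frac{x\ln^2x}{1-x}\,dx
+\int_0^1\ln x\,\ln(1-x)\,dx=[2\zeta(3)-2]+[2-\zeta(2)].
\]
For $p=2$, the ATT gives $\E S_n(2)\sim n^2\ln n$. With $G_2=-2x(1-x)$,
the recursion~\eqref{mk} reads $\frac{11}6m_2=\frac13$ and
$\frac{137}{60}m_3=-\frac2{15}+\frac95m_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:bal}]
We begin with~(b). The difference $S_n(1)-C_n$ has toll $2\min(i,n-i)$.
Since $\xb\le\omega(x)^2$, Lemma~\ref{L:riemann} shows that this toll is
regular with $\ell_n=n$, $v=1$, $g=2\xb$ and $c=\int g\,d\nu$. The function
$G=g+cG_1$ is not differentiable at $1/2$, so it is not identically zero.

Likewise the toll of $Q_n$ is regular with $\ell_n=n^4$, $v=4$,
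$g=y^2/4$ and $c=\int g\,d\nu>0$, where $y:=x(1-x)$. Here
$G=y^2/4+c(2y^2-4y)/\kappa(4)\not\equiv0$. In both cases $G^2=o(\xb)$, and
Theorem~\ref{T:large} applies.

Part~(a) follows from Theorem~\ref{T:main}, part~(b) and~\eqref{phiW},
because $\lambda_n\to\infty$. The tolls in~(c) are controlled by
$\sqrt n/\ln(n+1)$, so Theorem~\ref{T:small}(a) applies.
\end{proof}

\appendix
\section{Properties of the indicial function}\label{S:app}

Expanding $(1-x)^{-1-\gamma}$ in~\eqref{kappa} gives
\begin{equation}\label{series}
\kappa(v)=\sum_{k\ge0}\binom{k+\gamma}k
\Bigl[\frac1{k+1-\gamma}-\frac1{k+v-\gamma}\Bigr].
\end{equation}
So $\kappa$ is meromorphic, with simple poles at
$\gamma,\gamma-1,\dots$. Its imaginary part has the sign of that of~$v$,
and $\kappa'>0$ on the real axis away from the poles. Hence the zeros are
real and simple. They are $v_0=1$ and one point $v_k$ in each interval
$(\gamma-k,\gamma-k+1)$, $k\ge1$. As $v\to\infty$, the
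integral~\eqref{kappa} is governed by $x$ near~$1$, and
\begin{equation}\label{growth}
\kappa(v)\sim\ln v\quad(\gamma=0),\qquad
\kappa(v)\sim\gamma^{-1}\Gamma(1-\gamma)\,v^\gamma\quad(\gamma>0).
\end{equation}

\begin{lemma}
The expansion~\eqref{pf} holds.
\end{lemma}

\begin{proof}
The reciprocal of a nonzero complete Bernstein function is a Stieltjes
function \cite[Theorem~7.3]{SSV}. We use the following case. Let
$\phi(z)=\int_{(0,\infty)}z(z+y)^{-1}\chi(dy)$, where $\chi$ is a nonzero
positive measure and the integral converges for $z>0$. Then
\[
\frac1{\phi(z)}=b+\int_{[0,\infty)}\frac{\sigma(dy)}{z+y}
\]
for some $b\ge0$ and some positive measure~$\sigma$.

By~\eqref{series}, $\phi(z):=\kappa(1+z)$ has the required form, and
$b=0$ by~\eqref{growth}. Since $1/\phi$ is meromorphic, Stieltjes
inversion shows that $\sigma$ consists of atoms at the points $1-v_k$,
whose masses are the residues~$r_k$.
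\end{proof}

\begin{lemma}
For $v>\gamma/2$ with $v\ne\gamma$,
\begin{equation}\label{J}
\int[x^v+(1-x)^v-1]^2\,\nu(dx)=B(v-\gamma,v-\gamma)+2\kappa(v)-\kappa(2v).
\end{equation}
Consequently $v_1<1/2$.
\end{lemma}

\begin{proof}
For $v>\gamma$, integrate the identity
$(a+b-1)^2=2ab+2(1-a-b)-(1-a^2-b^2)$ with $a=x^v$ and $b=(1-x)^v$. The left
side of~\eqref{J} is analytic for $\operatorname{Re}v>\gamma/2$, so the
identity extends to that half-plane.

If $\gamma\le1/2$, then $v_1<\gamma\le1/2$. If $\gamma>1/2$, take $v=1/2$
in~\eqref{J}. With $a:=\frac12-\gamma\in(-\frac12,0)$ we have
$B(a,a)=\Gamma(a)^2/\Gamma(2a)<0$, while $\kappa(1)=0$. Therefore
$\kappa(1/2)>0$. Since $\kappa$ increases on $(\gamma-1,\gamma)$, its zero
in that interval is less than $1/2$.
\end{proof}

\begin{lemma}\label{L:riemann}
We have $\int\omega^2\,d\nu<\infty$. If $|F_n(i)|\le C\omega(i/n)^2$, then
$\sum_i\nu_n(i)F_n(i)$ is bounded. If, in addition, $F_n(i)\to F(x)$
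whenever $i/n\to x\in(0,1)$, then the sum tends to $\int F\,d\nu$.
\end{lemma}

\begin{proof}
Near $0$ the density of $\nu$ has order $x^{-1-\gamma}$, and
$2\delta>\gamma$. By~\eqref{growth}, $\kappa(1/x)^{-2}$ has order
$x^{2\gamma}$ if $\gamma>0$ and order $\ln^{-2}(1/x)$ if $\gamma=0$. This
proves integrability.

Apply Stirling's formula to
\[
\nu_n(i)=\frac{n!}{2\,\Gamma(n+2\beta+2)}\cdot\frac{\Gamma(i+\beta+1)}{i!}
\cdot\frac{\Gamma(n-i+\beta+1)}{(n-i)!}.
\]
It shows that the ratio of $n\nu_n(i)$ to the density of $\nu$ at $i/n$ is
bounded, and that it tends to~$1$ when $i$ and $n-i$ tend to infinity.

The function $\omega$ increases on $(0,1/2]$. So, for
$0<\varepsilon\le1/4$, the terms with $\min(i,n-i)\le\varepsilon n$
contribute at most $C\int_0^{2\varepsilon}\omega^2\,d\nu$ in modulus. The
other terms have a bounded sum. Under the convergence hypothesis, $F$ is
continuous and the convergence is uniform on compact sets, so their sum
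tends to $\int_\varepsilon^{1-\varepsilon}F\,d\nu$. Now let
$\varepsilon\to0$.
\end{proof}

\end{document}
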